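\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hC}{\hat C}
\begin{document}

\begin{center}
{\LARGE\bf Weyl's shortcut for the whole gravitational effective action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the static, spherically symmetric reduction of the general vacuum effective action, with any number of curvatures and covariant derivatives. Up to local covariant redefinitions of the metric, it contains just one coupling at each derivative order. For $D\ge5$ the redefinition can be chosen so that the reduced action, with both metric functions free, has exactly the form that Weyl found for Einstein gravity. The lapse is then a Lagrange multiplier, $g_{tt}g_{rr}$ is forced to be constant, and the remaining equation is algebraic. For $D=4$ the reduction is that of a series in powers of the Weyl tensor, or equivalently of a generalized quasi-topological gravity without covariant derivatives. This proves a conjecture of Bueno, Cano, Moreno and Murcia. We also show that the simplification does not extend to rotation: in no frame does a corrected Kerr metric have Carter's form, unless it is Ricci-flat.
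\end{abstract}

\section{Introduction}

Weyl's route to the Schwarzschild metric \cite{weyl} is to substitute
\begin{equation}\label{metric}
ds^2=-f(r)\,b(r)^2dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_{D-2}
\end{equation}
into the action before varying it, a step justified by symmetric criticality \cite{palais}. Up to a constant factor and a boundary term, the Einstein action becomes
\begin{equation}\label{weylaction}
\int dr\;b\,\big(r^{D-1}\psi\big)',\qquad \psi=\frac{1-f}{r^2},
\end{equation}
and the solution can be read off. Deser and Tekin \cite{dt} applied the method to a list of higher-curvature models. The Gauss--Bonnet term preserves the shape of (\ref{weylaction}). The quadratic and cubic Weyl actions do not, and for such models the condition $b=\mathrm{const}$ had to be selected by hand.

The theories that do preserve (\ref{weylaction}), with $\psi$ replaced by a polynomial $h(\psi)$, are now called quasi-topological \cite{qt}. They exist at every curvature order for $D\ge5$ \cite{bch,shell}, and Birkhoff's theorem singles them out among Lagrangians without covariant derivatives \cite{bhm}. Non-polynomial Lagrangians give further examples \cite{borissova}. All of these theories are finely tuned.

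An effective action, however, is defined only up to redefinitions of the metric. Bueno, Cano, Moreno and Murcia \cite{bcmm}, completed by \cite{bch}, used this freedom to map three classes of terms to (generalized) quasi-topological form: those without covariant derivatives, those with at most eight derivatives of the metric, and those with just two covariant derivatives. In each case the outcome agreed on the metrics (\ref{metric}) with a theory free of covariant derivatives, and they conjectured that this always happens. The general case was left open in \cite{aguilar}. It is the case needed when quasi-topological gravities are used as a basis for effective field theory, as in \cite{regular,shell,bhm}.

We prove it here, for every $D\ge4$ and with both $f$ and $b$ arbitrary. Inside the reduced action it is easy to remove derivatives by means of the Einstein equations. The difficulty is that the required change of $f$ and $b$ need not come from any covariant, polynomial redefinition of the metric. We construct enough covariant redefinitions to remove everything except an explicit list of terms. We then show that no covariant action contains those terms, because they are too singular at a smooth horizon or centre. Section 3 treats rotation, where the answer is negative.

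\section{Spherical Symmetry}

A {\it covariant} is a tensor built polynomially from the metric, the curvature and its covariant derivatives. Its {\it weight} is the number of derivatives of the metric in it. A {\it Ricci term} is a covariant in which every summand contains the Ricci tensor or one of its derivatives. A scalar is {\it removable} if it is a Ricci term plus the divergence of a covariant vector. It is {\it null} if it vanishes on all metrics (\ref{metric}) and is at least quadratic in the Weyl tensor $C$ and its derivatives. We put $d=D-1$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $D\ge4$ and $N\ge2$. Fix a scalar ${\cal Z}_N$ of weight $2N$, without covariant derivatives, that does not vanish on the Schwarzschild metric. Every scalar covariant $I$ of weight $2N$ can be written as
\begin{equation}\label{main}
I=c\,{\cal Z}_N+R^{ab}Q_{ab}+\nabla_aV^a+T,
\end{equation}
where $Q_{ab}$ and $V^a$ are covariants and $T$ is null. The constant $c$ is the ratio of the integrals of $r^{d-1}I$ and $r^{d-1}{\cal Z}_N$ over the Schwarzschild exterior.}
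\medskip

Before the proof, we draw the consequences for the action
\begin{equation}\label{eft}
\int d^Dx\sqrt{-g}\,\Big(R-2\Lambda+\sum_{k\ge1}\ell^{2k}L_k\Big),
\end{equation}
where the $L_k$ are arbitrary scalar covariants of weight at least four. Changing $g_{ab}$ by $\ell^{2k}$ times a covariant adds to $L_k$ any desired term $(R^{ab}-\lambda g^{ab})Q_{ab}$, with $\lambda=2\Lambda/(D-2)$, and otherwise affects only higher orders. It thus replaces $R^{ab}Q_{ab}$ in (\ref{main}) by $\lambda Q^a{}_a$. This has lower weight, and we apply the theorem to it again. Proceeding order by order, we reach
\begin{equation}\label{frame}
\int d^Dx\sqrt{-g}\,\Big(c_0+c_1R+\sum_{N\ge2}c_N{\cal Z}_N+T\Big),
\end{equation}
with $T$ null and the $c_N$ formal series in $\ell^2$. By symmetric criticality, $T$ does not contribute to the field equations of any metric (\ref{metric}). Being quadratic in $C$, it does not contribute on conformally flat metrics either.

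For $D\ge5$ we choose the quasi-topological densities of \cite{shell}, Eqs.~(20)--(23). These exist for every $N$. Their reduced action is $(D-2N)\int dr\,b\,(r^d\psi^N)'$, and their value on Schwarzschild is $d(N-1)(Nd-D)\psi^N\ne0$.

\medskip\noindent
{\bf Corollary.} {\it For $D\ge5$, every action (\ref{eft}) can be brought by a local covariant redefinition to a form whose reduction on (\ref{metric}) is
\begin{equation}\label{universal}
\int dr\;b\,\big(r^{D-1}h(\psi)\big)',\qquad
h(\psi)=\frac{c_0}{D-1}+\sum_{N\ge1}(D-2N)\,c_N\psi^N .
\end{equation}}

The equations of (\ref{universal}) are
\[
h(\psi)=\frac{\mathsf m}{r^{D-1}},\qquad h'(\psi)\,b'=0,
\]
with $\mathsf m$ an integration constant. For $\mathsf m\ne0$ they force $b$ to be constant. This holds exactly for every truncation of (\ref{frame}) in $\ell$. The truncated theory therefore has none of the extra static solutions that higher derivatives usually bring.

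The couplings are easy to find. If $I=\sum_j\gamma_j\psi^{N-j}r^{-2j}$ on Schwarzschild, the last sentence of Theorem 1 gives
\[
c=\frac1{Nd-D}\sum_j\frac{\gamma_j}{d(N-1)-(d-2)j}.
\]
This is consistent with the known role of the on-shell action in first-order thermodynamics \cite{reall}.

For $D=4$ there are two useful choices. One is ${\cal Z}_N=C^N$, so that the $C^2$ and $C^3$ actions of \cite{dt} are the first members of a complete list. The other is the density ${\cal S}_{(N)}$ of \cite{bch}, Eq.~(19), whose value on Schwarzschild is a nonzero multiple of $(N-1)(3N-2)\psi^N$. With it, $b=1$ is consistent and $f$ obeys one equation of at most second order.

We now prove Theorem 1.

\bigskip\noindent{\bf I\quad Terms with fewer than four curvatures}\medskip

Split the curvature into Weyl and Ricci parts and discard the Ricci terms. A term linear in $C$ is a divergence. The remaining pseudoscalars are null, since every point of (\ref{metric}) is fixed by a reflection.

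Consider a term with two or three Weyl factors $C_i$ and at least one derivative. We work modulo removable terms and terms with more factors. Derivatives then commute, and we write $k_i$ for the derivative acting on $C_i$. Partial integration gives $\sum k_i=0$. The identity
\begin{equation}\label{boxC}
\Box C=\hbox{Ricci terms}+\hbox{terms quadratic in }C
\end{equation}
gives $k_i^2=0$, and hence $k_i\cdot k_j=0$. By the Bianchi identity we also get zero if $k_i$ is contracted with $C_i$, or antisymmetrized with an index pair of $C_i$. This disposes of the case of two factors.

For three factors, start at a derivative index and follow the contractions through antisymmetric index pairs until another derivative is reached. A derivative contracted with $C_i$ either kills the term or may be replaced by $\pm k_j$, for either $j\ne i$. A chain through no pair vanishes. So does a chain through one pair, since both its ends can be made equal. In a longer chain, the first two pairs belong to different factors $C_i$ and $C_j$, because $C$ is traceless. Suppressing the other index pairs, we have
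\[
k_j^a\,C_{i\,ab}\,C_j^{\,bc}=-\tfrac12\,k_j^c\,C_{i\,ab}\,C_j^{\,ab},
\]
which shortens the chain. By induction the term vanishes.

We may therefore assume that every summand of $I$ has at least four Weyl factors, or else is $C^2$ or $C^3$ without derivatives.

\bigskip\noindent{\bf II\quad Covariant building blocks}\medskip

All identities below are polynomial, so we may use Euclidean signature and proper distance:
\[
ds^2=d\rho^2+s^2d\tau^2+r^2d\Sigma_{d-1},\qquad u=\dot r/r,\quad v=\dot s/s .
\]
A dot means $d/d\rho$, and $d\Sigma$ may have any constant curvature $\kappa$. The sectional curvatures of the planes $\rho\tau$, $\rho\theta$, $\tau\theta$ and $\theta\theta'$ are
\[
K_1=-\dot v-v^2,\quad K_2=-\dot u-u^2,\quad K_3=-uv,\quad \psi=\kappa/r^2-u^2 .
\]
Frame components of covariants are polynomials in $\psi$, $u$, $v$ and the derivatives of $u$ and $v$.

\medskip\noindent{\it Values.}
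Symmetry forces a covariant vector to be radial. It forces a covariant $F$ with the symmetries of the Weyl tensor to equal $\phi\,\hC$, for one fixed tensor $\hC$. We call the radial component, or $\phi$, the {\it value} of the covariant. We normalize $\hC$ so that $C$ has the value
\[
\mu=K_1-K_2-K_3+\psi,
\]
and scale the invariant inner product so that $\langle\hC,\hC\rangle=1$.

With $n$ the unit radial vector,
\[
\nabla_eF=\dot\phi\,P_e+u\phi\,S_e,\qquad P_e=n_e\hC .
\]
Here $S_e$ is the infinitesimal rotation of $\hC$ in the plane $(n,e)$ if $e$ is tangent to $\Sigma$, and is zero otherwise. Under the group $SO(d)$ that fixes the $\tau$ direction, $\hC$ has spin two. The squares of these rotations therefore sum to $-2d$ on it. It follows that $\langle S,S\rangle=2d$, and that $\Box F$ has the value
\begin{equation}\label{Delta}
\Delta\phi=\ddot\phi+\big(v+(d-1)u\big)\dot\phi-2d\,u^2\phi .
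\end{equation}

Now write
\begin{gather*}
(d+2)\,\nabla F=YA+WB,\qquad A=2P+S,\qquad B=dP-S,\\
Y=\dot\phi+d\,u\phi,\qquad W=\dot\phi-2u\phi .
\end{gather*}
The tensors $P$ and $S$ span all tensors of their type that are invariant under $O(D-2)$ and $\tau\to-\tau$. The divergence of $F$ is proportional to $Y$, since it vanishes for Schwarzschild, where $\phi\propto r^{-d}$. Also $\langle A,B\rangle=0$. Hence $YA$ and $WB$ are the trace part and the trace-free part of $(d+2)\nabla F$, and each is separately covariant. For $F=C$, the tensor $YA$ is a Ricci term.

\medskip\noindent
{\bf Lemma 1.} {\it Let $F_1,\dots,F_k$ be Weyl-type covariants with values $\phi_i$, and let $k\ge3$. A product containing one of $\phi_i,Y_i,W_i$ for each $i$ is the value of a covariant. This is a scalar or a vector according as the number of factors $Y$ and $W$ is even or odd. If that number is not zero, the product may also be multiplied by any polynomial in the eigenvalues of the traceless Ricci tensor $Z_{ab}$.}

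\medskip\noindent{\it Proof.}
Regard Weyl-type tensors as operators on two-forms, and define $\circ$ by $\langle F\circ F',F''\rangle\propto{\rm tr}(FF'F'')$. The eigenvalues of $\hC$ are proportional to $1$, $-1/(d-1)$ and $2/((d-1)(d-2))$. Their multiplicities are $1$, $2(d-1)$ and $(d-1)(d-2)/2$. Thus ${\rm tr}\,\hC^3\ne0$, and we can normalize $\hC\circ\hC=\hC$. Rotational invariance of the trace gives $S_e\circ S^e=d\,\hC$. Therefore
\begin{gather*}
A_e\circ A^e=(d+4)\hC,\qquad A_e\circ B^e=d\,\hC,\qquad B_e\circ B^e=d(d+1)\hC,\\
\langle A_e,\hC\rangle=2n_e,\qquad \langle B_e,\hC\rangle=d\,n_e .
\end{gather*}
None of the coefficients vanishes. Merge the differentiated tensors in pairs by $\circ$. If none is left over, at least two Weyl-type tensors remain, and they combine into a scalar. If one is left over, it combines with the others into a vector.

Finally, let $Z_{ab}$ act on the index $e$ of $A$ or $B$, and project again on $A$ and $B$. The coefficients are
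\[
\langle A,ZA\rangle=4Z_\rho+2dZ_\theta,\quad
\langle A,ZB\rangle=2d(Z_\rho-Z_\theta),\quad
\langle B,ZB\rangle=d^2Z_\rho+2dZ_\theta .
\]
Starting from either $A$ or $B$ we obtain two independent linear forms. Repeating the operation gives every polynomial. $\square$

\medskip
We may equally use $\dot\phi_i$ and $u\phi_i$ in place of $Y_i$ and $W_i$. For $k=2$, note that $Y_1Y_2$ is a covariant scalar.

\medskip\noindent{\it Monomials.}
In terms of the Ricci eigenvalues, put
\begin{gather*}
x=R_\rho-R_\tau=(d-1)(K_2-K_3),\qquad z=2R_\theta-R_\rho-R_\tau,\\
y=(x-z)/2,\qquad w=d\,x-(d-1)y .
\end{gather*}
The four sectional curvatures are linear combinations of $\mu,R,x,z$. The eigenvalues of $Z_{ab}$ are linear combinations of $x$ and $z$.

Let $\mu_j$ and $R_j$ be the values of $\Box^jC$ and $\Box^jR$. Write $Y_j$ and $W_j$ for the combinations formed from $\mu_j$. Up to constant multiples of $Y_0$ and $\dot R$, the Bianchi identity gives
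\begin{equation}\label{bianchi}
\begin{aligned}
\dot x&=-2vx-(d-1)uy, &\qquad \dot z&=(d+1)uy,\\
\dot y&=-vx-d\,uy, & \dot w&=-(d+1)vx .
\end{aligned}
\end{equation}
Since $uv=-K_3$, our polynomials have a basis of {\it monomials} $u^pM$ and $v^pM$, with $p\ge0$. Here $M$ is a product of three kinds of factor: $x$ and $z$; the {\it Weyl factors} $\mu_j,\dot\mu_j$; and the {\it scalar factors} $R_j,\dot R_j$.

Let $M$ have $\nu$ factors, of which $m$ are Weyl factors and $l$ are scalar factors. Let $J$ be the sum of the indices $j$, and let $e$ be $p$ plus the number of dots. The weight is $2\nu+2J+e$, so $e$ is even for scalars and odd for vectors.

We order monomials lexicographically by $(\nu,m,l,J)$, and write $\approx$ for equality modulo later monomials. This relation is preserved by multiplication and differentiation. From (\ref{Delta}) and the formulas for $K_i$,
\begin{gather}
uv\approx0,\qquad \dot u\approx-u^2,\qquad \dot v\approx-v^2,\qquad
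\ddot R_j\approx-\big(v+(d-1)u\big)\dot R_j,\nonumber\\
\dot Y_j\approx(u-v)Y_j,\qquad \dot W_j\approx-\big((d+1)u+v\big)W_j,\label{rules}
\end{gather}
and (\ref{bianchi}) also holds in this sense. Neither multiplication nor differentiation lowers $m$. From now on, every covariant we subtract has at least four Weyl tensors, so we need only monomials with $m\ge4$.

\medskip\noindent
{\bf Lemma 2.} {\it If $m\ge4$, then $uM$ is covariant, and so is $VM$ for the value $V$ of any covariant vector. If $M$ has a dotted factor, $M$ itself is covariant.}

\medskip\noindent{\it Proof.}
Factors $R_j$ and $\dot R_j$ are covariant scalars and vectors. If $M$ has a dotted Weyl factor, Lemma 1 shows that $M$, and hence $VM$, is covariant. Otherwise, project $V_e\,\Box^jC$ on $A$, and use the result as a differentiated tensor in the proof of Lemma 1. Taking $V=\dot R_j$ covers the case of a dotted scalar factor.

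For $uM$, attach $u$ to an undotted Weyl factor. If there is none, first merge two dotted ones by $\circ$. This leaves $m-1\ge3$ Weyl-type covariants, and Lemma 1 applies. $\square$

\medskip
These constructions give Ricci terms whenever the monomial contains $x$, $z$, $Y_0$ or a scalar factor. If it contains $\mu_j$ or $\dot\mu_j$ with $j>0$, then by (\ref{boxC}) they give a Ricci term plus later monomials. In either case we call the covariant {\it redundant}. In particular, any factor $Y_j$ makes it redundant.

\bigskip\noindent{\bf III\quad Removing the monomials}\medskip

We single out two types of monomial, adapted to a horizon and to a centre. Each type has a dimension $\delta$, a list of {\it singular} factors, and an exponent $\sigma$. The symbol $\#$ counts factors.

\medskip\noindent
{\it Type H} ($\delta=2$): $v^pM$, with $M$ built from $x,z,\mu_j,\dot\mu_j,R_j,\dot R_j$. The singular factors are $x,\dot\mu_j,\dot R_j$, and
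\[
\sigma=-p-2\#x-\#\dot\mu-\#\dot R .
\]
{\it Type C} ($\delta=d$): $u^pM$, with $M$ built from $y,w,Y_j,W_j,R_j,\dot R_j$. The singular factors are $y,W_j,\dot R_j$, and
\[
\sigma=-p+\#Y-(d+1)\#W-d\,\#y-(d-1)\#\dot R .
\]
A scalar monomial of either type is {\it exceptional} if it has no singular factor and $\sigma<0$, or exactly one singular factor and $\sigma\le-\delta$. Since $m\ge4$, exceptional monomials of type C have $p>0$.

\medskip\noindent
{\bf Lemma 3.} {\it A scalar monomial of weight $2N$ with $m\ge4$ is $\approx$ the value of a removable scalar plus a combination of exceptional monomials and, if $\nu=N$, of monomials in $\mu,R,z$ alone.}

\medskip\noindent{\it Proof.}
We shall repeatedly take the gradient of a scalar, or the divergence
\[
\dot V+\big(v+(d-1)u\big)V
\]
of a vector. We call either operation a {\it step}.

\medskip\noindent{\it 1. Monomials $v^pM$ with $p\ge1$.}
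A scalar of this kind with at most one singular factor is exceptional. We show that all such monomials with two or more singular factors, scalars or vectors, are $\approx$ redundant covariants.

First let $p=1$. If $M$ has a dotted factor, replace each $\dot\mu_j$ by $Y_j$, which does not change $vM$ modulo later terms. By Lemma 2, $M$ is a redundant covariant. By (\ref{bianchi}) and (\ref{rules}), a step from $M$ gives $vM$ with coefficient $\sigma$ or $\sigma+1$. This is nonzero, since $\sigma\le-2$. The other terms have the form $M'$ or $uM'$ and still contain a $Y_j$ or an $\dot R_j$. They are therefore redundant covariants by Lemma 2.

If $M$ has no dotted factor, then $M=x^2M'$. The vector $V=\nabla(Z_{ab}Z^{ab})$ satisfies
\[
V\approx-2vx^2+u\,q(x,z),
\]
with $q$ quadratic. Lemma 2, applied to $VM'$ and $uqM'$, gives the claim.

For larger $p$, a step from $v^pM$ gives $v^{p+1}M$ with nonzero coefficient. The other terms are monomials $v^pM'$ with more dots, and induction on $p$ finishes the case.

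\medskip\noindent{\it 2. Monomials with $e=0$.}
Let $M=x^iM'$ have no dots, with $M'$ free of $x$. Then, exactly,
\begin{equation}\label{divu}
{\rm div}(uM)=-\Big(\frac{i\,x}{d-1}+(1-i)(K_2+K_3)\Big)M+\cdots .
\end{equation}
Each omitted term is either $u^2$ times an undotted monomial, or $u$ times a monomial with one dot. If $M$ contains $x$ or $z$, Lemmas 1 and 2 show that these are exactly the values of Ricci terms. The sum $K_2+K_3$ is linear in $\mu,R,z$. Induction on $i\ge1$ therefore shows that every monomial with $e=0$ divisible by $x^2$ is exactly removable. Those linear in $x$ are exceptional.

Now suppose that $x$ is absent and that some index $j$ is positive. If $z$ is also absent, the monomial is a redundant covariant as it stands. Otherwise write it as $\phi_jM'$, where $\phi_j$ is $\mu_j$ or $R_j$. The divergence of the covariant vector $\dot\phi_{j-1}M'$ equals $\phi_jM'$ plus terms with $e=2$. These contain no $v$, because $\dot z$ contains none. Each contains $x$, $z$, $Y_0$ or $\dot R$, so they are exactly the values of Ricci terms.

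If all the indices vanish, we have a monomial in $\mu,R,z$, and $\nu=N$.

\medskip\noindent{\it 3. Monomials $u^pM$ with $e\ge2$.}
By case 1 we may ignore all terms containing $v$. We use $y,w$ in place of $x,z$, and $Y_j$ in place of $\dot\mu_j$. Undotted factors $R_j$ are set aside and multiplied back at the end. Let $k$ be the number of undotted Weyl factors. We use induction on $k$, ignoring terms with smaller $k$.

Then $\dot\mu_j=Y_j-d\,u\mu_j$ acts as $-d\,u\mu_j$, and we assign to $\mu_j$ the exponent $-d$. Every product $X$ now obeys $\dot X\approx\sigma uX$. A step thus turns a covariant $X$ into $uX$, unless $X$ is a scalar with $\sigma=0$ or a vector with $\sigma=1-d$. In those two cases we say that the steps {\it stall}. They never stall once $\sigma\le-d$.

Suppose $k=m$. If $p=0$, the monomial contains an $\dot R_j$, and Lemma 2 applies. Otherwise start from $M$ if it has a dotted factor, and from $uM$ if not. Here $\sigma\le-4d$, so steps lead to $u^pM$, and the last step is a divergence.

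Suppose $2\le k<m$. Merge two undotted Weyl factors $\phi,\phi'$ by $\circ$. By (\ref{Delta}), $\Box$ multiplies a Weyl-type covariant of exponent $\sigma$ by $(\sigma-2)(\sigma+d)u^2$. Here $\sigma\le-2d$, so the factor is nonzero, and $u^{2i}\phi\phi'$ is Weyl-type for every $i$. Apply Lemma 1 to this covariant and the other $m-2$, attaching one more $u$ to it if $p$ is odd. The result contains a $Y_j$, so it is redundant.

Suppose $k\le1$. If $k=1$ and $p=0$, use Lemma 2. If $k=1$ and $p\ge1$, substitute $(d+2)u\mu_j=Y_j-W_j$. We are left with monomials of type C containing at most one $W_j$.

For the moment assume that no $\dot R_j$ is present. Factor $M$ as $H$ times an even number of $Y$'s. Here $H$ has three or four Weyl factors, and contains every $y$, $w$ and $W$. The even product of $Y$'s is a covariant scalar, and steps lower its exponent to $0$. The product $H$ is covariant by Lemma 1, and so is $uH$ by Lemma 2 if $H$ has four Weyl factors. Thus $H$ or $uH$ is a covariant vector, with exponent
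\[
3-d\,\#y\quad\hbox{(no $W$)},\qquad\qquad 1-d-d\,\#y\quad\hbox{(one $W$)}.
\]
With no singular factor, steps from this vector reach $\sigma=0$. With one, they reach $\sigma=1-d$. With two or more we already have $\sigma\le-d$, and they never stall. Multiplying the two pieces gives every intermediate power of $u$.

Each $\dot R_j$ is a covariant vector of exponent $1-d$, and can simply be multiplied in. If it is the only singular factor, we again reach $\sigma=1-d$. If there are at least two singular factors in all, we reach $\sigma\le2-2d\le-d$, and steps supply the rest. All these covariants contain a $Y_j$, so they are redundant. The monomials not reached are the exceptional ones. $\square$

\bigskip\noindent{\bf IV\quad Regularity at a horizon and at a centre}\medskip

\noindent
{\bf Lemma 4.} {\it Suppose that the value of a covariant scalar $L$ of weight $2N$ is a combination of exceptional monomials with $\nu$ factors, monomials with more factors, and, if $\nu=N$, monomials in $\mu,R,z$. Then the coefficients of the exceptional monomials all vanish.}

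\medskip\noindent{\it Proof.}
We evaluate $L$ on the metrics
\[
e^{2\alpha}dX^2+e^{2\beta}d\Sigma,\qquad X\in{\mathbb R}^\delta,
\]
where $\alpha$ and $\beta$ are small functions of $\varrho=|X|$. For $\delta=2$, the polar angle is $\tau$ and $d\Sigma$ has small curvature $\kappa$. For $\delta=d$, we take $d\Sigma=d\tau^2$. Put ${\cal D}=\partial_\varrho^2-\varrho^{-1}\partial_\varrho$, and let $\partial^2$ be the flat Laplacian.

To leading order, the first family has $u=0$, $v=1/\varrho$ and
\begin{align*}
\mu&=\partial^2(\beta-\alpha)+\kappa, &
R&=-2\partial^2\alpha-2(d-1)\partial^2\beta+(d-1)(d-2)\kappa,\\
x&=-(d-1){\cal D}\beta, &
z&=2\partial^2\alpha+(d-3)\partial^2\beta+2(d-2)\kappa .
\end{align*}
The second has $u=1/\varrho$, $v=0$ and
\begin{align*}
\mu&={\cal D}(\alpha-\beta), & R&=-2(d-1)\partial^2\alpha-2\partial^2\beta,\\
y&=-(d-2){\cal D}\alpha-{\cal D}\beta, & w&=(d-1)\partial^2(\beta-2\alpha).
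\end{align*}
In both families, raising $j$ by one amounts to applying $\partial^2$ to $\alpha$ and $\beta$ and dropping $\kappa$.

Let $G_0$ be $\log\varrho$ for $\delta=2$, and $\varrho^{2-d}$ for $\delta=d$. Choose
\[
G_i=\varrho^{2-\delta+2i}(c_i+c_i'\log\varrho)\qquad\hbox{with}\qquad\partial^2G_{i+1}=G_i .
\]
To each possible factor we assign a test perturbation:
\begin{center}
\begin{tabular}{l|l|l}
factors & regular test & singular test\\ \hline
$\mu_j,\ \dot\mu_j$ ($\delta=2$) & $\alpha=\varrho^{2j+2},\ \beta=0$ & $\alpha=G_{j+1},\ \beta=0$\\
$Y_j,\ W_j$ ($\delta=d$) & $\alpha=\varrho^{2j+4},\ \beta=0$ & $\alpha=G_j,\ \beta=0$\\
$R_j,\ \dot R_j$ & $\alpha=\beta=\varrho^{2j+2}$ & $\alpha=\beta=G_{j+1}$\\
$z,\ x$ or $w,\ y$ & $\alpha,\beta\propto\varrho^2$ & $\alpha=\beta=G_0$
\end{tabular}
\end{center}
The singular factor in each row gets the singular test. We take $\kappa=0$, except in the regular test of the last row. There the coefficients, including $\kappa$, are chosen so that $\mu=R=0$.

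The formulas above show the following.
\begin{itemize}
\item On its own test, each factor is a nonzero multiple of $\varrho$ raised to its contribution to $\sigma$.
\item The other factor in the same row vanishes on that test, except that the undotted $\mu_j$ and $R_j$ survive on the singular tests. Factors of the same kind with a larger index also vanish.
\item Only the Weyl tests have $\mu\ne0$, and the tests of the last row also have $R=0$.
\end{itemize}

Consider type H first. Monomials of type C have $p>0$, so they do not contribute at order $\nu$ in the first family. Among the exceptional monomials present, choose an earliest one, without a singular factor if possible. Superpose the tests of its $\nu$ factors with amplitudes $\epsilon_1,\dots,\epsilon_\nu$, and extract the coefficient of $\epsilon_1\cdots\epsilon_\nu$ in $L$.

Monomials with larger $m$ do not contribute, since there are too few Weyl tests. The same holds for equal $m$ and larger $l$. For equal $m$ and $l$, a monomial with different indices has $J$ at least as large. One of its indices then exceeds that of the test it receives, so it vanishes. Monomials with the same indices are separated by the second property above, together with our preference for no singular factor. If $\nu=N$, the chosen monomial contains $x$, and the monomials in $\mu,R,z$ vanish on the test for $x$. The result is thus $c\,\varrho^\sigma$, where $c$ is a nonzero multiple of the chosen monomial's coefficient.

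If all the tests are regular, the metric is smooth at $X=0$. The result must then be smooth too, which contradicts $\sigma<0$.

Otherwise exactly one test is singular, with profile $G_i$ say. Linearize $L$ in that direction about the smooth metric formed from the other tests. The result is then ${\cal O}G_i$, where ${\cal O}$ is an $O(\delta)$-invariant differential operator with polynomial coefficients. By scaling we may take ${\cal O}$ homogeneous, of degree $-2q$ say. The invariants of a vector and a covector are generated by their scalar products. Hence ${\cal O}$ is a combination of operators
\[
\varrho^{2a}\,(X\cdot\partial)^{a'}\,(\partial^2)^{a+q},\qquad a,a'\ge0 .
\]
The condition $\sigma=2-\delta+2i-2q\le-\delta$ means that $q\ge i+1$. But $(\partial^2)^{i+1}G_i=0$ for $\varrho>0$, so $c=0$. This is again a contradiction.

No monomial of type H is therefore present. The same argument with the second family excludes type C. $\square$

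\bigskip\noindent{\bf V\quad End of the proof}\medskip

Take the part of $I$ with at least four Weyl factors, and let $\nu$ be the least number of factors in its value. Finitely many applications of Lemma 3 subtract a removable scalar and leave the situation of Lemma 4. The difference is still covariant, so its exceptional monomials are absent. Repeat with $\nu+1$, and so on up to $N$. We are left with a covariant scalar whose value is a polynomial in $\mu,R,z$, divisible by $\mu^4$.

For $D\ge5$, the contraction $Z^{ab}\hC_{acde}\hC_b{}^{cde}$ is a nonzero multiple of $z$.\footnote{The two eigenvalues of $\hC_{acde}\hC_b{}^{cde}$ differ by a nonzero multiple of $D-4$.} Thus the Weyl part of the product of $Z_{ab}$ with a Weyl-type covariant multiplies its value by $z$. Every monomial containing $z$ or $R$ is then the value of a Ricci term.

For $D=4$, $z^2$ is a combination of $Z_{ab}Z^{ab}$ and $x^2$. Monomials even in $z$, other than $\mu^N$, are therefore removable, by case 2 of Lemma 3. For the odd part, evaluate the covariant on a product of two surfaces of constant curvatures $K_1$ and $\psi$. There
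\[
\mu=K_1+\psi,\qquad z=2(\psi-K_1),\qquad K_2+K_3=(R-2\mu)/6=0 .
\]
Exchanging the two surfaces reverses $z$ and fixes $\mu$ and $R$. The odd part must therefore vanish when $R=2\mu$, so it is divisible by $K_2+K_3$. Identity (\ref{divu}) with $i=0$ shows that it is removable.

In every dimension only a multiple of $\mu^N$ survives. The same is true of the terms $C^2$ and $C^3$ set aside in part I. Now $\mu^N$ is the value of $C^N\equiv\langle C\circ\cdots\circ C,C\rangle$, so $I$ is a multiple of $C^N$ plus removable and null terms. Splitting the curvature in ${\cal Z}_N$ gives the same form for ${\cal Z}_N$, with a nonzero multiple. This proves (\ref{main}).

Finally, integrate (\ref{main}) over the Schwarzschild exterior. The Ricci and null terms vanish. The vector $V^a$ vanishes on the bifurcation surface, by symmetry. It is at least quadratic in $C$, so it gives no flux at infinity. This yields the stated value of $c$. $\square$

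\section{Axial Symmetry}

In $D=4$, the natural rotating counterpart of the metrics with $g_{tt}g_{rr}=-1$ is Carter's family \cite{carter},
\begin{equation}\label{carter}
ds^2=-\frac{\Delta_r}{\Xi}(dt+p^2d\varphi)^2+\frac{\Delta_p}{\Xi}(dt-r^2d\varphi)^2
+\Xi\Big(\frac{dr^2}{\Delta_r}+\frac{dp^2}{\Delta_p}\Big).
\end{equation}
Here $\Xi=r^2+p^2$, and the functions $\Delta_r(r)$ and $\Delta_p(p)$ are free. The family includes the G\"urses--G\"ursey metrics \cite{gg} produced by the Newman--Janis procedure. One might hope that a redefinition would also put the rotating black holes of (\ref{eft}) in this form. A negative result is known for quadratic $f(R)$ gravity \cite{aliev}. The following covers every effective action.

\medskip\noindent
{\bf Theorem 2.} {\it Let $D=4$ and $\Lambda=0$. Suppose that a solution of (\ref{eft}), as a formal series in $\ell^2$, has the form (\ref{carter}) and reduces at $\ell=0$ to a Kerr metric with nonzero spin. Then it is Ricci-flat to all orders.}

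\medskip\noindent{\it Proof.}
We use two standard facts \cite{carter,plebanski}. First, the scalar curvature of (\ref{carter}) is $-(\Delta_r''+\Delta_p'')/\Xi$. Second, if it vanishes, the metric is Kerr--Newman--NUT, with Ricci eigenvalues $\pm{\mathsf e}^2/\Xi^2$ for a constant ${\mathsf e}^2$.

Suppose that the Ricci tensor vanishes below order $\ell^{2k}$. To that accuracy the metric is Kerr--NUT, with parameters depending on $\ell$. At order $\ell^{2k}$, the Ricci tensor is then fixed by the Euler--Lagrange tensors of the $L_i$ evaluated on that metric.

On a Ricci-flat metric these tensors are at least quadratic in $C$. Their components in the orthonormal frame of (\ref{carter}) are therefore $O(r^{-6})$ at fixed $p$. Their traces are polynomials in $r$, $p$ and $1/\Xi$, because the metric and its inverse are such polynomials in complex double Kerr--Schild coordinates. Both properties survive differentiation with respect to the parameters.

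The corrections of order $\ell^{2k}$ consequently obey
\[
\delta\Delta_r''(r)+\delta\Delta_p''(p)=\Phi(r,p),
\]
where $\Phi$ is a polynomial in $r,p,1/\Xi$ and is $O(r^{-4})$. The rational function $\partial_r\Phi$ does not depend on $p$, yet its poles can lie only at $r=\pm ip$. It therefore has no poles, and since it decays, it vanishes. Then $\Phi$ is independent of $r$ and decays, so $\Phi=0$.

The scalar curvature thus vanishes at this order, and the Ricci eigenvalues are $\pm{\mathsf e}^2/\Xi^2$. They are $O(r^{-6})$ only if ${\mathsf e}^2=0$, which completes the induction. $\square$

\medskip
A redefinition maps (\ref{eft}) to another action of the same kind, so the theorem holds in every frame. A rotating black hole can be brought to Carter's form only if it can be made Ricci-flat.

\section{Summary}

For static spherical symmetry, Weyl's method solves the general vacuum effective action. After a local covariant redefinition, one coupling remains at each derivative order, and it is fixed by an integral over the Schwarzschild exterior. For $D\ge5$ the reduced action is (\ref{universal}) and the solution is algebraic. For $D=4$ it is that of a theory without covariant derivatives. The proof allowed any constant curvature for $d\Sigma$, so the decomposition (\ref{main}) also serves for planar and hyperbolic horizons. Rotating solutions admit no such reduction within Carter's family.

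The redefinitions are formal series in $\ell$, as is usual in effective field theory, and we claim nothing about their convergence. We have also not shown that the null term $T$ can be made to vanish on time-dependent spherical metrics. Whether every effective action has a frame in which Birkhoff's theorem holds exactly remains open.

\end{document}
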